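\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\car}{car}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{Primitive sets of matrices and careful synchronization:\\
a short proof of the growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{exponent} of a set of nonnegative matrices is the least length of an
entrywise positive product of its members. Let $\exp(n)$ be the largest finite
exponent of a set of $n\times n$ matrices, and let $\car(n)$ be the largest
length of a shortest carefully synchronizing word of an $n$-state partial
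automaton. Gerencs\'er, Gusev and Jungers proved that $\frac{\log\exp(n)}{n}$
and $\frac{\log\car(n)}{n}$ both tend to $\frac{\log 3}{3}$. For automata the
result goes back to Rystsov.

We give a short self-contained proof of this theorem. The upper bound follows
from a single additive recurrence and a weight-shifting argument, with no
auxiliary parameter and no division into cases. The proof also gives more: it
replaces the bound $O((3+\varepsilon)^{n/3})$ by
$\car(n)\le\binom n2 3^{n/3}$. One further estimate shows that $\exp(n)$ and
$\car(n)$ are $O(n3^{n/3})$, which is within a linear factor of the lower
bound.
\end{abstract}

\noindent\textbf{Keywords.} Nonnegative matrices, primitivity, exponent,
partial automata, careful synchronization.

\section{Introduction}

A finite set $\mathcal M$ of nonnegative $n\times n$ matrices is
\emph{primitive} if some product of its members, with repetitions allowed, is
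\emph{positive}, that is, has no zero entry. The least number of factors in
such a product is the \emph{exponent} $\exp(\mathcal M)$. We write $\exp(n)$
for the maximum of $\exp(\mathcal M)$ over all primitive sets of $n\times n$
matrices. Protasov and Voynov~\cite{PV12} introduced this notion of primitivity
as an extension of the classical one from Perron--Frobenius theory. Its
applications to control and to consensus problems are described
in~\cite{BJO15}.

For a single primitive matrix the exponent is at most quadratic in $n$. For
sets, Blondel, Jungers and Olshevsky~\cite{BJO15} showed that it can be
superpolynomial, and asked how fast $\exp(n)$ grows. The answer is the main
theorem of Gerencs\'er, Gusev and Jungers~\cite{GGJ}:
\[
\lim_{n\to\infty}\frac{\log\exp(n)}{n}=\frac{\log 3}{3}.
\]
Their proof passes through automata, and so does ours.

\subsection{Carefully synchronizing automata}

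A \emph{partial automaton} $\mathscr A$ consists of a finite set of states $Q$
and a finite alphabet, each letter of which acts on $Q$ as a partial map. Words
act by composition, and $q\cdot w$ denotes the image of a state $q$ under a word
$w$. If $q\cdot w$ is defined for every $q$ in a set $S$, we say that $w$ is
\emph{defined on} $S$ and put $S\cdot w=\{q\cdot w\mid q\in S\}$. A word is
\emph{carefully synchronizing} if it is defined on $Q$ and sends all states to
the same state. An automaton that has such a word is also called carefully
synchronizing, and $\car(\mathscr A)$ is the least length of one. The maximum
of $\car(\mathscr A)$ over these automata with $n$ states is $\car(n)$. When
all letters are total maps we are in the setting of the \v{C}ern\'y conjecture,
for which see~\cite{Vol22}.

Rystsov~\cite{Rys80} showed that $\car(n)$ is $\Omega((3-\varepsilon)^{n/3})$
and $O((3+\varepsilon)^{n/3})$ for every small $\varepsilon>0$.\footnote{We
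know~\cite{Rys80} only through later accounts. Its upper bound is quoted as
$O(3^{n/3})$ in~\cite{RS17}, but the more recent papers~\cite{BDZ19,Ryz25} both
retain the subexponential loss, and we follow them.}
Martyugin~\cite{Mar10} obtained the lower bound $\Omega(3^{n/3})$. Gazdag,
Iv\'an and Nagy-Gy\"orgy~\cite{GIN09} proved the upper bound $O(n^2 4^{n/3})$.
By refining their construction, Gerencs\'er, Gusev and Jungers arrived at
$O((3+\varepsilon)^{n/3})$, and they carried this bound over to matrices by
showing that $\exp(n)=\Theta(\car(n))$.

The work in~\cite{GGJ} lies in the upper bound. There one builds words $u_k$
that are defined on $Q$ and satisfy $|Q\cdot u_k|\le k$. The word $u_{k-\ell}$
is made of $\ell+1$ copies of $u_k$ and of $\ell$ connecting words, whose
lengths are bounded by counting partial transversals of a partition. The length
is thus multiplied at every stage. To keep this loss small, $\ell$ is tuned to
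$\varepsilon$, and the recursion is estimated separately in three ranges
of~$k$.

\subsection{Our contributions}

We give a proof of the upper bound in which no word is built recursively.
Let $c_k$ be the number of letters needed, in the worst case, to merge two
states of a set of at least $k$ states. A word that merges two states of a set
$X$ does the same for every subset of $X$ containing them. This alone forces
the $k$-element sets that need more than $c_{k+1}$ letters to be few: there are
at most $3^{n/3}$ of them. It follows that
\[
c_k\le c_{k+1}+3^{n/3},
\]
and summation gives $\car(n)\le\binom n2 3^{n/3}$. Since nothing is multiplied,
there is no loss to control. The parameters $\varepsilon$ and $\ell$, the
partial transversals and the three ranges all disappear. We have not found a
proof of a bound within a polynomial factor of $3^{n/3}$ in the literature.

Several ingredients are borrowed. Adding up the costs of shrinking sets of each
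size is the scheme of Pin and Frankl~\cite{Pin83,Fra82} for complete automata.
The remark about subsets of $X$ was used by de Bondt~\cite{Bon18} for sets of
three and four states. Our counting lemma is an instance of the symmetrization
method of Zykov~\cite{Zyk49} and Motzkin and Straus~\cite{MS65}, in the form
used for hypergraphs by Frankl and R\"odl~\cite{FR84}; a theorem of
Mubayi~\cite{Mub06} is a close relative. What we add is the choice of the family
to be counted, and the recurrence that results from it.

In Section~\ref{sec:bounds} we first relate $\exp(n)$ to $\car(n)$ and give the
lower bound. These two facts are known, and we include their proofs so that no
step depends on an outside result. Subsection~\ref{sec:upper} contains the new
argument and completes the proof of the main theorem.
Subsection~\ref{sec:factor} is a supplement, which reduces the quadratic factor
to a linear one.

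\section{Bounds on the exponent}\label{sec:bounds}

We begin with the passage between matrices and automata. The statement and the
plan of its proof come from~\cite[Theorem~2]{GGJ}, which builds
on~\cite{BJO15}; see also~\cite{Bon18} for the reduction to partial maps. The
\emph{adjacency matrix} of a word $w$ has entry $1$ at $[p,q]$ if
$p\cdot w=q$, and entry $0$ otherwise. An empty product is the identity matrix.

\begin{theorem}\label{th:equiv}
For every $n\ge2$ we have $\car(n)\le\exp(n)\le2\car(n)+n-1$.
\end{theorem}

\begin{proof}
Let $\mathscr A$ be a carefully synchronizing automaton with states
$1,\dots,n$. Let $\mathcal M$ consist of the adjacency matrices of its letters
and of $E_1,\dots,E_n$, where $E_q$ has ones in row $q$ and zeros elsewhere. If
$U$ is the adjacency matrix of a word $u$, then $UE_q$ is positive when $u$
sends every state to $q$, and has a zero row otherwise. In particular,
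$\mathcal M$ is primitive. Any positive product uses some $E_q$, since an
adjacency matrix has at most one nonzero entry in each row. So it begins with a
product of the form $UE_q$. This prefix has no zero row, and hence $u$ is
carefully synchronizing. Thus $\car(\mathscr A)\le\exp(\mathcal M)$.

Now let $\mathcal M$ be any primitive set, with a positive product
$M_1\cdots M_m$. Define an automaton on $\{1,\dots,n\}$ whose letters are the
partial maps $\varphi$ for which some $M\in\mathcal M$ satisfies
$M[p,\varphi(p)]>0$ throughout the domain of $\varphi$. Put
\[
S_t=\{p\mid (M_{t+1}\cdots M_m)[p,1]>0\},\qquad 0\le t\le m.
\]
For each $p\in S_{t-1}$ there is $q\in S_t$ with $M_t[p,q]>0$, so some letter
maps $S_{t-1}$ into $S_t$. Since $S_0=\{1,\dots,n\}$ and $S_m=\{1\}$, the
automaton is carefully synchronizing. Take a shortest carefully synchronizing
word and replace each letter by a matrix from which it arises. We get a product
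$P$ of length at most $\car(n)$ with a positive column, say column $i$. The same
argument for the transposed matrices gives a product $R$ of length at most
$\car(n)$ with a positive row, say row $j$. By primitivity, the digraph of
positive entries of the members of $\mathcal M$ has a path from $i$ to $j$. A
shortest one gives a product $C$ of length at most $n-1$ with $C[i,j]>0$. Then
$PCR$ is positive.
\end{proof}

The lower bound is the ternary counter of~\cite{Rys80,Mar10}, also presented
in~\cite{Ryz25}. The size of the alphabet does not matter here, so we spend one
letter on each value of the counter, as is done for related problems
in~\cite{Pan15,Bon18}. A \emph{transversal} of a partition is a set with exactly
one element in each part.

\begin{proposition}\label{pr:lower}
For every $n\ge6$ we have $\car(n)>3^{\lfloor n/3\rfloor}$.
\end{proposition}

\begin{proof}
Partition $n$ states into $\lfloor n/3\rfloor\ge2$ parts of size at least $3$,
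and list the transversals as $T_1,\dots,T_N$, where
$N\ge3^{\lfloor n/3\rfloor}$. The letter $a$ sends each part to its
representative in $T_1$. The letter $b_i$ has domain $T_i$. It maps $T_i$ onto
$T_{i+1}$ if $i<N$, and to a single state if $i=N$. Only $a$ is defined on the
whole state set. Only $a$ and $b_i$ are defined on $T_i$, and $a$ leads back to
$T_1$. Hence the shortest carefully synchronizing word is $ab_1\cdots b_N$.
\end{proof}

\subsection{Simplifying the upper bound}\label{sec:upper}

Let $\mathcal F$ be a family of $k$-element subsets of a set $Q$. We call
$\mathcal F$ \emph{sparse} if every $X\subseteq Q$ with $|X|>k$ has two distinct
elements $p,q$ such that no $S\in\mathcal F$ satisfies
$\{p,q\}\subseteq S\subseteq X$.

\begin{example}
The transversals of a partition into $k$ parts form a sparse family, because a
set with more than $k$ elements has two in the same part. There are other sparse
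families. For $k=2$ they are exactly the edge sets of triangle-free graphs.
\end{example}

\begin{lemma}\label{lem:sparse}
Let $|Q|=n$ and $1\le k\le n$. A sparse family $\mathcal F$ of $k$-element
subsets of $Q$ has at most $3^{n/3}$ members.
\end{lemma}

\begin{proof}
Distribute $n$ tokens over $Q$, with $x_q$ tokens on $q$, and consider
\[
F=\sum_{S\in\mathcal F}\ \prod_{q\in S}x_q .
\]
Only sets $S$ inside $X=\{q\mid x_q>0\}$ contribute to this sum. We start with
one token on each element, so that $F=|\mathcal F|$.

While $|X|>k$, take $p,q\in X$ as in the definition of a sparse family. No
contributing set contains both of them. Hence, with the other variables fixed,
$F=\alpha x_p+\beta x_q+\gamma$ for some constants $\alpha,\beta,\gamma$, and we
may assume that $\alpha\ge\beta$. Move all tokens from $q$ to $p$. This removes
$q$ from $X$ and does not decrease $F$.

We stop when $|X|=k$. Now no set other than $X$ can contribute. Every positive
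integer $m$ satisfies $m\le3^{m/3}$ (check $m\le3$, and then use
$\frac{m+1}{m}\le\frac43<3^{1/3}$). Therefore
\begin{equation}\label{eq:product}
|\mathcal F|\le\prod_{q\in X}x_q\le\prod_{q\in X}3^{x_q/3}=3^{n/3}.
\end{equation}
This proves the lemma.
\end{proof}

\begin{theorem}\label{th:main}
For every $n\ge2$ we have $\car(n)\le\binom n2 3^{n/3}$. Consequently,
\[
\lim_{n\to\infty}\frac{\log\exp(n)}{n}
=\lim_{n\to\infty}\frac{\log\car(n)}{n}=\frac{\log3}{3}.
\]
\end{theorem}

\begin{proof}
Let $\mathscr A$ be a carefully synchronizing automaton with a set $Q$ of $n$
states. A word \emph{compresses} $S\subseteq Q$ if it is defined on $S$ and
sends two distinct states of $S$ to the same state. A carefully synchronizing
word compresses every $S$ with $|S|\ge2$. Let $c(S)$ be the least length of a
word compressing $S$. Put $c_{n+1}=0$, and for $2\le k\le n$ put
\[
c_k=\max_{|S|\ge k}c(S),\qquad
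\mathcal F_k=\{S\subseteq Q\mid |S|=k,\ c(S)>c_{k+1}\}.
\]
We make two observations.
\begin{enumerate}
\item \emph{The family $\mathcal F_k$ is sparse.} If $|X|>k$, then some word of
length at most $c_{k+1}$ is defined on $X$ and merges two states $p,q\in X$.
The same word compresses every $S$ with $\{p,q\}\subseteq S\subseteq X$, so no
such $S$ belongs to $\mathcal F_k$.

\item \emph{We have $c_k-c_{k+1}\le|\mathcal F_k|$.} Suppose that
$c_k>c_{k+1}$, so that $c(S)=c_k$ for some $S$ of size exactly $k$. Apply a
shortest compressing word to $S$, letter by letter. Until the last letter, each
step preserves the size of the set and lowers the value of $c$ by exactly one.
Thus each of the values $c_{k+1}+1,\dots,c_k$ is taken by $c$ on some member of
$\mathcal F_k$.
\end{enumerate}
By Lemma~\ref{lem:sparse} we get $c_k\le c_{k+1}+3^{n/3}$, and so
$c_k\le(n-k+1)3^{n/3}$. Starting from $Q$, apply shortest compressing words
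until one state is left. Each size occurs at most once, so
\begin{equation}\label{eq:sum}
\car(\mathscr A)\le c_n+c_{n-1}+\dots+c_2\le\binom n2 3^{n/3}.
\end{equation}
Together with Theorem~\ref{th:equiv} and Proposition~\ref{pr:lower}, this gives
\[
3^{n/3-1}\le\car(n)\le\exp(n)\le n^2\,3^{n/3}\qquad(n\ge6),
\]
and both limits follow.
\end{proof}

\subsection{Improving the polynomial factor}\label{sec:factor}

The middle inequality in~\eqref{eq:product} is wasteful unless $k$ is close to
$n/3$. Taking this into account saves a factor of $n$. Let $\mathscr T_k(n)$ be
the largest product of $k$ positive integers with sum $n$.

\begin{corollary}\label{cor:linear}
For every $n\ge2$ we have
\[
\car(n)\le\sum_{k=2}^n(k-1)\,\mathscr T_k(n)\le18\,n\,3^{n/3}.
\]
In particular, $\exp(n)=O(n3^{n/3})$.
\end{corollary}

\begin{proof}
The first inequality in~\eqref{eq:product} gives
$|\mathcal F_k|\le\mathscr T_k(n)$. Hence $c_j\le\sum_{k=j}^n\mathscr T_k(n)$,
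and the first bound follows from~\eqref{eq:sum}.

Let $\theta=(8/9)^{1/3}$. Every positive integer $m$ satisfies
$m\le3^{m/3}\theta^{|m-3|}$. Indeed, for $m=1,2,3$ the right-hand side equals
$\frac43,2,3$, and each further step multiplies it by $(8/3)^{1/3}>\frac43$.
Multiplying these inequalities and using the triangle inequality, we obtain
$\mathscr T_k(n)\le3^{n/3}\theta^{|n-3k|}$. Finally,
$\sum_k\theta^{|n-3k|}\le2/(1-\theta^3)=18$. The bound on $\exp(n)$ follows from
Theorem~\ref{th:equiv}.
\end{proof}

For $n=2,\dots,7$ the sum in Corollary~\ref{cor:linear} equals
$1,4,11,24,50,92$. The exact values of $\car(n)$, computed in~\cite{BDZ19}, are
$1,4,10,21,37,63$.

\begin{problem}
Is $\car(n)$, and hence $\exp(n)$, of order exactly $3^{n/3}$?
\end{problem}

\section{Conclusion}

The growth rate of $\exp(n)$ and $\car(n)$ comes down to one count: at most
$3^{n/3}$ sets of a given size are harder to compress than all larger sets.
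This count gives the theorem of~\cite{GGJ} in a few lines, and its refinement
places both functions between $\Omega(3^{n/3})$ and $O(n3^{n/3})$. The remaining
gap arises in~\eqref{eq:sum}. Our estimates give $c_k=O(3^{n/3})$ for every $k$,
but they do not exclude that linearly many compressions are this expensive. In
the automaton of Proposition~\ref{pr:lower} only one of them is.

\end{document}
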